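\documentclass[reqno,11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\FinStoch}{\mathsf{FinStoch}}
\newcommand{\Nest}{\mathcal{N}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Fam}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\fix}{fix}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist{itemsep=3pt}

\begin{document}

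\title[The equivalence problem for nested Markov models]{Fixing in Markov categories and the equivalence problem for nested Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 62H22; Secondary: 62D20, 18M05}

\begin{abstract}
The nested Markov model of a causal graph with hidden variables collects the equality constraints that the graph places on the observed distribution. We solve the equivalence problem for these models. We give a graphical criterion, checkable in polynomial time, for two acyclic directed mixed graphs to have the same positive nested Markov distributions on all finite state spaces. The criterion also decides inclusion between the two models.

Fixing can be stated as an operation on morphisms of a Markov category. Passing to the Markov category of signed kernels turns the nested model into a hidden variable model. An identity for conditionals then shows how to carry out an arbitrary fixing on a chain graph, and we prove that this graph operation records exactly the conditional independences that result.
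\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A causal graph with hidden variables constrains the observed distribution by more than conditional independence. Suppose that there are arrows $1\to2\to3\to4$ and $1\to3$, and that $2$ and $4$ have a hidden common cause. No conditional independence among the four variables follows. Nevertheless
\begin{equation}\label{verma}
	\sum_{x_2} p(x_2|x_1)\,p(x_4|x_1,x_2,x_3)
\end{equation}
cannot depend on $x_1$~\cite{Ro,VP}. Constraints of this kind are independences which appear after \emph{fixing} some variables, that is, after dividing by their conditional distributions. Alternating fixing with marginalization produces the constraints of the \emph{nested Markov model} $\Nest(G)$ of a mixed graph $G$~\cite{TP,RERS}. For discrete variables, Evans has shown that hidden variable models satisfy no further equality constraints~\cite{E18}.

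Anyone who wants to learn a graph from these constraints needs to know which graphs they cannot tell apart. When is $\Nest(G)=\Nest(H)$? The corresponding question for conditional independence has well-known answers, but for nested models it has been an open problem; see~\cite[Section~6]{E16}. The difficulty is that the existing calculus says what happens to a distribution in $\Nest(G)$ only under the fixings which $G$ itself permits. To compare two graphs, one must apply the fixings prescribed by $H$ to distributions generated by $G$, for which they may have no causal meaning.

Parts of our solution can be phrased in the synthetic language of Fritz~\cite{Fr}. Its premise is that a construction which uses only composition, copying, discarding and conditionals belongs to the theory of Markov categories, and can be studied in whichever such category is most convenient. This applies in two places. First, the string diagram of a hidden variable model can be interpreted in the Markov category $\FinStoch_\pm$ of signed kernels, where it turns out to produce the whole nested model. Second, fixing can be defined for any morphism with conditionals, with no reference to a graph. It obeys a simple identity, which corresponds to an operation on graphs.

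\subsection*{Summary}

\begin{itemize}[leftmargin=.7cm]
	\item Section~\ref{sec_fix} defines fixing in a Markov category, proves the twin identity (Lemma~\ref{twin_id}), and recalls nested Markov models.
	\item Section~\ref{sec_signed} shows that a positive distribution is nested Markov if and only if it has a hidden variable model in $\FinStoch_\pm$ (Theorem~\ref{signed}). Inclusion of nested models can therefore be tested on ordinary hidden variable models.
	\item Section~\ref{sec_chain} says what it means for a chain graph to \emph{describe} a family of kernels. The conditional independences common to such a family are exactly the separations in the graph (Proposition~\ref{blanket}).
	\item Section~\ref{sec_twin} constructs the \emph{twin graph}, which describes the result of fixing any variable given any set of other variables (Theorem~\ref{twin}). Iterating the construction produces graphs of only cubic size.
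	\item Section~\ref{sec_main} reduces the constraints of $H$, of which there can be exponentially many, to one sequence of tests for each pair of vertices. This gives our criterion (Theorem~\ref{main}), and in particular the following.
\end{itemize}

\begin{thm*}
	Given acyclic directed mixed graphs $G$ and $H$ on the same vertex set, one can decide in deterministic polynomial time whether $\Nest(G)\subseteq\Nest(H)$ for all finite state spaces. The same holds for $\Nest(G)=\Nest(H)$.
\end{thm*}

\subsection*{Discussion of prior work}

\begin{itemize}[leftmargin=.5cm]
	\item Equivalence with respect to conditional independence was characterized for directed acyclic graphs and chain graphs in~\cite{VP,Fy}, and for ancestral graphs in~\cite{ARS,HE}. These criteria do not see constraints like~\eqref{verma}. The finer relation which also takes inequality constraints into account is studied for three and four observed variables in~\cite{AWS}.
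	\item For nested models, equivalence classes on four vertices are discussed in~\cite{SERR}. Shpitser, Evans and Richardson~\cite{SER} show that every mixed graph is nested equivalent to its maximal arid projection, which gives a sufficient condition. The closest algorithmic result is van Ommen's randomized test for algebraic equivalence of bow-free linear Gaussian models~\cite{vO}. We know of no earlier general criterion for nested equivalence. For given state spaces one can test polynomial identities in exponentially many variables, but this answers the question for those state spaces only.
	\item Markov categories and their conditionals are developed in~\cite{CJ,Fr}, and are applied to causal models in~\cite{JKZ,FK}. Signed hidden variables are known to explain all no-signalling correlations~\cite{AB}, and Becsi and Hoban study them on Bayesian networks~\cite{BH}. We claim no priority for the idea that they should fill out the nested model. Theorem~\ref{signed} is an exact form of Evans' theorem~\cite{E18}, and the product decomposition in its proof is adapted from his argument.
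	\item Separation in chain graphs is due to~\cite{Fy}, its completeness to~\cite{SB}, and its behaviour under marginalization and conditioning is treated in~\cite{Sa}. Duplicating part of a graph recalls the twin networks of~\cite{BP}. The use of the composition axiom to pass from pairwise to global Markov properties follows~\cite{SL}.
\end{itemize}

The new ingredients are the twin graph, the proof that it is exact, and the pairwise reduction for nested constraints.

\subsection*{Conventions and notation}

We write $f(x_R|x_W)$ for a morphism $X_W\to X_R$, where $X_R=\bigotimes_{v\in R}X_v$, as in~\cite[Notation~2.8]{Fr}. Its marginals and conditionals carry the same letter, and we often suppress the input $x_W$. The morphisms of $\FinStoch$ are stochastic matrices. Those of $\FinStoch_\pm$ are real matrices with the same normalization~\cite[Example~11.27]{Fr}. State spaces are finite sets with at least two elements. A kernel is \emph{positive} if all its entries are strictly positive, and our nested models consist of positive distributions. We omit the braces around singletons.

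\section{Fixing and nested Markov models}\label{sec_fix}

We begin with an operation which makes sense in any Markov category with conditionals~\cite[Definition~11.5]{Fr}.

\begin{defn}
	Let $f:X_W\to X_R$, and partition $R$ into $P$, a single element $v$, and $S$. A \emph{fixing of $v$ given $P$} is a morphism $X_W\otimes X_v\to X_{R\sm v}$ of the form
	\[
		(\fix_{v|P}f)(x_P,x_S|x_v):=f(x_P)\,f(x_S|x_P,x_v).
	\]
\end{defn}

In words, we expand $f$ by the chain rule, remove the box which produces $v$, and make $v$ an input. For positive $f$ in $\FinStoch$ the result is unique and equals $f/f(x_v|x_P)$.

\begin{lem}[Twin identity]\label{twin_id}
	Let $j:X_W\to X_O\otimes X_P\otimes X_C$ display the conditional independence of $O$ and $C$ given $P$ and the input. Let $f=j(x_O,x_P,x_C)\,r(x_T|x_O,x_P,x_C)$ for some morphism $r$, and let $v\in C$. Then
	\begin{equation}\label{twin_eq}
		j(x_O,x_P)\;j(x_{C\sm v}|x_P,x_v)\;r(x_T|x_O,x_P,x_C)
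	\end{equation}
	is a fixing of $v$ given $P$ in $f$. Discarding outputs outside $P\cup v$ gives a fixing in the corresponding marginal of $f$.
\end{lem}

\begin{proof}
	By assumption, $j=j(x_P)\,j(x_O|x_P)\,j(x_C|x_P)$. Conditioning the last factor on $v$ gives
	\[
		f=j(x_P,x_v)\cdot j(x_O|x_P)\,j(x_{C\sm v}|x_P,x_v)\,r.
	\]
	So the part after the dot is a conditional of $f$ on $P\cup v$, and multiplying it by $j(x_P)$ gives~\eqref{twin_eq}. The last claim holds because a marginal of a conditional is a conditional of the marginal.
\end{proof}

The first factor of~\eqref{twin_eq} runs all of $j$ and discards $C$. The second factor then produces $C\sm v$ anew. These two copies give the identity its name.

A \emph{mixed graph} $G$ has a finite vertex set $V$, arrows which form no directed cycle, and bidirected edges. We write $\pa(S)$ for the set of vertices with an arrow into $S$, and put
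\[
	S^+:=S\cup\pa(S).
\]
The following notions refer to the subgraph induced on $R\subseteq V$. A \emph{district} of $R$ is a connected component with respect to bidirected edges, and $R$ is \emph{connected} if it has exactly one district. A \emph{sink} of $R$ is a vertex of $R$ with no child in $R$. A subset $A\subseteq R$ is \emph{ancestral} in $R$ if $\pa(A)\cap R\subseteq A$; equivalently, it arises from $R$ by deleting sinks one at a time. A \emph{kernel on $R$} is a morphism $X_{V\sm R}\to X_R$, which need not depend on all of its inputs.

We use the recursive definition of nested models from~\cite{E18,ER}.

\begin{defn}\label{nested}
	A positive kernel $q$ on $R$ is \emph{nested} if:
	\begin{enumerate}
		\item it depends only on $x_{R^+}$;
		\item for every sink $w$ of $R$, the kernel $\sum_{x_w}q$ on $R\sm w$ is nested;
		\item if $R$ has several districts, then $q$ is a product of nested kernels on them.
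	\end{enumerate}
	For given state spaces, $\Nest(G)$ is the set of nested kernels on $V$.
\end{defn}

To compute with this definition, choose a linear order on $V$ in which all arrows point forward.

\begin{defn}\label{route}
	A \emph{route} of length $k$ is a chain
	\[
		V=D_0\supseteq A_0\supseteq D_1\supseteq A_1\supseteq\dots\supseteq D_k\supseteq A_k
	\]
	in which $A_i$ is ancestral in $D_i$, and $D_{i+1}$ is a union of districts of $A_i$. The kernels of a positive distribution $p$ along the route are $q_{D_0}:=p$ and
	\begin{equation}\label{route_eq}
		q_{A_i}:=\sum_{x_{D_i\sm A_i}}q_{D_i},\qquad
		q_{D_{i+1}}:=\prod_{v\in D_{i+1}}q_{A_i}\big(x_v\,\big|\,x_{\{u\in A_i\,:\,u<v\}}\big).
	\end{equation}
\end{defn}

Removing one factor from the chain rule leaves the other conditionals unchanged. Hence $q_{D_{i+1}}$ arises from $q_{A_i}$ by fixing the vertices of $A_i\sm D_{i+1}$ in increasing order, each given the remaining outputs which precede it.

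\begin{ex}\label{verma_ex}
	For the graph $1\to2\to3\to4$ with $1\to3$ and $2\leftrightarrow4$, the route with $A_0=V$, $D_1=\{2,4\}$ and $A_1=\{4\}$ ends in the kernel~\eqref{verma}.
\end{ex}

\section{Nested models as signed hidden variable models}\label{sec_signed}

Give every bidirected edge $e$ of $G$ an object $X_e$ and a distribution $g_e$ on it. Give every vertex $v$ a morphism $f_v$ whose inputs are its parents and its incident bidirected edges. For each $R\subseteq V$, these compose to the kernel
\begin{equation}\label{Qdef}
	Q[R]:=\sum_{(x_e)}\ \prod_e g_e(x_e)\prod_{v\in R}f_v\big(x_v\,\big|\,x_{\pa(v)},(x_e)_{e\ni v}\big).
\end{equation}
This is meaningful in every Markov category. In $\FinStoch_\pm$ we call the data a \emph{signed model}. We write $\Lat(G)$ for the family of distributions $Q[V]$ obtained from positive $g_e$ and $f_v$, over all choices of state spaces.

\begin{lem}\label{Qlem}
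	In a signed model, $Q[R]$ depends only on $x_{R^+}$, is the product of the $Q[D]$ over the districts $D$ of $R$, and has marginal $Q[A]$ on every ancestral $A\subseteq R$. If $Q[R]$ is positive and $D$ is a union of districts of $R$, then $Q[D]$ is positive and is obtained from $Q[R]$ by the product formula in~\eqref{route_eq}.
\end{lem}

\begin{proof}
	The first two claims are immediate from~\eqref{Qdef}, and the third follows by discarding sinks. For the last, note that the initial segments $R_{\le v}$ and $R_{<v}$ are ancestral in $R$. For $v\in D$, the conditional of $v$ given its predecessors is therefore
	\[
		\frac{Q[R_{\le v}]}{Q[R_{<v}]}=\frac{Q[D_{\le v}]}{Q[D_{<v}]},
	\]
	where we have cancelled the nonzero factors of the other districts. The product over $v\in D$ telescopes.
\end{proof}

Signed models are easy to construct. For connected $S$, let $\mathcal Z_S$ be the space of real functions $h$ of $x_{S^+}$ with $\sum_{x_w}h=0$ for every sink $w$ of $S$.

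\begin{lem}\label{polymer}
	For any choice of $h_S\in\mathcal Z_S$, one for each connected $S$, there is a signed model whose kernels are
	\begin{equation}\label{Qh}
		Q_h[R]=\sum_{\mathcal S}\ \prod_{S\in\mathcal S}h_S\prod_{v\in R\sm\bigcup\mathcal S}\frac1{|X_v|}.
	\end{equation}
	Here $\mathcal S$ ranges over the families of pairwise disjoint connected subsets of $R$.
\end{lem}

\begin{proof}
	We first show that $\mathcal Z_S$ is spanned by products $\prod_{v\in S}\phi_v(x_v,x_{\pa(v)})$ with $\sum_{x_v}\phi_v=0$. It is spanned by products $\prod_{u\in S^+}c_u(x_u)$ in which $c_w$ sums to zero for every sink $w$. For each $v\in S$ which is not a sink, choose a nowhere vanishing function $s_v$ on $X_v$ with sum zero. Allot $s_v$ to $v$, and allot $c_v/s_v$ to a child of $v$ in $S$. For $u\in S^+\sm S$, allot $c_u$ to a child of $u$ in $S$. Each sink keeps its own factor. Multiplying the factors allotted to $v$ defines $\phi_v$.

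	Write every $h_S$ as a sum of such products, and index all of these terms by $m$. Term $m$ has a set $S_m$ and factors $\phi_{m,v}$. Choose a spanning tree $T_m$ of bidirected edges on $S_m$. Let $x_e$ consist of independent uniform signs $\xi_{e,m}$, one for each $m$, together with one unused sign. Put
	\[
		f_v:=\frac1{|X_v|}+\sum_{m\,:\,v\in S_m}\phi_{m,v}\prod_{e\in T_m,\ e\ni v}\xi_{e,m}.
	\]
	This sums to one over $x_v$. On expanding~\eqref{Qdef}, each $v\in R$ selects either the constant or one index $m$. A term survives averaging over the signs exactly when, for all $m$ and $e\in T_m$, both or neither of the endpoints of $e$ select $m$. This means that the set of vertices selecting $m$ is empty or equal to $S_m$, and~\eqref{Qh} follows.
\end{proof}

\begin{thm}\label{signed}
	For a positive distribution $p$ on $X_V$, the following are equivalent:
	\begin{enumerate}
		\item\label{sa} $p\in\Nest(G)$.
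		\item\label{sb} $p=Q[V]$ in some signed model.
		\item\label{sc} On every route, the last kernel $q_{A_k}$ depends only on $x_{A_k^+}$.
	\end{enumerate}
	In case~\eqref{sb}, we have $q_R=Q[R]$ along every route.
\end{thm}

\begin{proof}
	Lemma~\ref{Qlem} gives the last claim and shows that~\eqref{sb} implies~\eqref{sc}. Under~\eqref{sc}, every $q_{A_k}$ is nested by induction on $|A_k|$: a route can be continued by deleting a sink or by passing to a district, and $q_{A_k}$ is the product of its district kernels by the chain rule. So~\eqref{sc} implies~\eqref{sa}.

	For the remaining implication, call a connected set $S$ \emph{intrinsic in $R$} if it arises from $R$ by repeatedly deleting a sink or passing to a district. Such an $S$ is also intrinsic in every $R'$ with $S\subseteq R'\subseteq R$. To see this, intersect each set of the sequence with $R'$ and keep the district containing $S$. A \emph{weight on $R$} is a family $h_S\in\mathcal Z_S$ which vanishes unless $S$ is intrinsic in $R$.

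	We claim that every nested kernel $q$ on $R$ equals $Q_h[R]$ for a unique weight $h$ on $R$. By Lemmas~\ref{Qlem} and~\ref{polymer}, $q$ determines $Q_h[S]$ for every $S$ intrinsic in $R$. Since $Q_h[S]$ is $h_S$ plus terms involving smaller sets, uniqueness follows by induction on $|S|$.

	We prove existence by induction on $|R|$, the empty set being trivial. If $R$ has several districts, we combine weights for the district kernels. Suppose that $R$ is connected. For each sink $w$, take the weight $h^w$ on $R\sm w$ which represents $\sum_{x_w}q$. For distinct sinks $w$ and $w'$, the restrictions of $h^w$ and $h^{w'}$ to subsets of $R\sm\{w,w'\}$ are weights on that set, and both represent $\sum_{x_w,x_{w'}}q$. They agree by uniqueness. Hence the $h^w$ combine to a weight $h'$ on $R$, which we take to vanish on all sets containing every sink. The difference $q-Q_{h'}[R]$ lies in $\mathcal Z_R$. Using it as $h_R$ gives the required weight.
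\end{proof}

\begin{cor}\label{transfer}
	We have $\Nest(G)\subseteq\Nest(H)$ for all state spaces if and only if every member of $\Lat(G)$ lies in $\Nest(H)$.
\end{cor}

\begin{proof}
	The members of $\Lat(G)$ lie in $\Nest(G)$, which gives one direction. For the other, let $p\in\Nest(G)$ and choose a signed model for it. The kernels along a route of $H$ are ratios of polynomials in the entries of $p$ with nonnegative coefficients. Thus, for positive $p$, condition~\eqref{sc} for $H$ is equivalent to a system of polynomial equations. Substitute~\eqref{Qdef} into them. The signed models with the given state spaces form an affine space, in which the positive models form a nonempty open set. The equations hold on that open set by assumption, and hence everywhere.
\end{proof}

\section{Chain graphs and the kernels they describe}\label{sec_chain}

Fixing can create dependence by conditioning on a common effect. To record this, we need graphs with undirected edges.

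\begin{defn}
	A \emph{chain graph} $\Gamma$ is a finite graph with arrows and undirected \emph{lines}. Its \emph{components} are the connected components with respect to lines, and we require that they can be ordered so that all arrows point strictly forward. The vertices are divided into \emph{inputs} $W$, \emph{outputs} $R$ and \emph{hidden} vertices. Inputs have no lines and no incoming arrows. Inputs and outputs are \emph{visible}.
\end{defn}

For a set $S$ of vertices, let $\cl(S)$ consist of $W$ and all vertices from which $S$ can be reached along lines and forward arrows. It is a union of components and contains the parents of each of its elements. For a component $\tau$, let $M_\tau$ be the undirected graph on $\tau\cup\pa(\tau)$ whose edges are the lines in $\tau$, the arrows into $\tau$, and all pairs in $\pa(\tau)$. The \emph{moral graph} $M(S)$ is the union of the $M_\tau$ over $\tau\subseteq\cl(S)$.

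\begin{defn}
	For distinct visible vertices $a,b$ and $Z\subseteq R\sm\{a,b\}$, we write $a\perp b\mid Z$ if $M(\{a,b\}\cup Z)$ has no path from $a$ to $b$ whose interior avoids $Z\cup W$. The \emph{blanket} of an output $y$ relative to $Z\subseteq R\sm y$ is
	\[
		\bl_\Gamma(y|Z):=\{z\in Z\cup W\;:\;z\not\perp y\mid Z\sm z\}.
	\]
\end{defn}

We need the following form of the familiar composition property.

\begin{lem}\label{composition}
	Let $a,b,c\notin Z$ be distinct visible vertices, with $b$ and $c$ outputs. If $a\perp b\mid Z$ and $a\perp c\mid Z$, then $a\perp b\mid Z\cup c$.
\end{lem}

\begin{proof}
	Suppose that $M(\{a,b,c\}\cup Z)$ has a path from $a$ to $b$ whose interior avoids $Z\cup W$. Since $a\perp b\mid Z$, the path has a first edge outside $M(a\cup Z)$. This edge starts at some $u\in\cl(a\cup Z)$, and it belongs to $M_\tau$ for a component $\tau$ disjoint from $\cl(a\cup Z)$. Hence $u\in\pa(\tau)$. From $u$ we can enter $\tau$ and proceed along lines and forward arrows to some $d\in\{b,c\}$. None of the vertices after $u$ lies in $\cl(a\cup Z)$, as otherwise $\tau$ would. Together with the initial part of the path, this contradicts $a\perp d\mid Z$.
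\end{proof}

Now choose state spaces for the vertices of $\Gamma$, and a positive kernel $k_\tau(x_\tau|x_{\pa(\tau)})$ for each component other than the inputs. We call $k_\tau$ \emph{factorizing} if it is a product of positive functions, each depending on a complete subset of $M_\tau$. We call it \emph{pairwise} if it is a product of positive \emph{potentials} on the vertices of $\tau$, the lines in $\tau$ and the arrows into $\tau$, divided by the normalizing function of $x_{\pa(\tau)}$. Pairwise kernels are factorizing. Forming $\prod_\tau k_\tau$ and discarding the hidden vertices gives a kernel $X_W\to X_R$. Let $\mathcal F(\Gamma)$ and $\mathcal F_2(\Gamma)$ be the families of all such kernels obtained from factorizing and from pairwise $k_\tau$, respectively, over all state spaces.

For a family $\Fam$ of positive kernels with inputs $W$ and outputs $R$, define $\overline\Fam$ as follows. A positive kernel $q$ on state spaces $(X_u)$ belongs to $\overline\Fam$ if there is a sequence in $\Fam$, on state spaces containing the $X_u$, which converges to $q$ at all arguments taken from the $X_u$. This is a closure operation. Since $q$ is normalized, the mass which the sequence puts outside $X_R$ tends to zero for inputs in $X_W$. Hence marginals and fixings of the sequence converge, in the same sense, to those of $q$.

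\begin{defn}\label{describes}
	$\Gamma$ \emph{describes} $\Fam$ if $\Fam\subseteq\mathcal F(\Gamma)$ and $\mathcal F_2(\Gamma)\subseteq\overline\Fam$.
\end{defn}

\begin{ex}\label{start}
	Let $\Gamma_G$ have the vertices of $G$ as outputs and the arrows of $G$, and replace each bidirected edge by a hidden vertex with arrows to its two endpoints. Then $\mathcal F(\Gamma_G)=\Lat(G)$, so $\Gamma_G$ describes $\Lat(G)$.
\end{ex}

The next lemma lets us work with subnormalized kernels. The missing mass is sent to additional \emph{failure states}, and failure propagates forward.

\begin{lem}\label{failure}
	Let $S\subseteq R$ and $A=\cl(S)$, and choose state spaces on $A$. For each non-input component $\tau\subseteq A$, let $F_\tau$ be a product of nonnegative functions on vertices of $M_\tau$, on edges of $M_\tau$, and on $\pa(\tau)$. Suppose that $\sum_{x_\tau}F_\tau\le1$ for all $x_{\pa(\tau)}$. After adding finitely many failure states to the non-input state spaces, there are kernels $k_\tau$, each an entrywise limit of pairwise kernels, such that $j=\prod_\tau k_\tau$ has these properties:
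	\begin{enumerate}
		\item $j=\prod_\tau F_\tau$ on configurations without failures;
		\item $j=0$ on configurations with a failure in $A$ but none in $S$.
	\end{enumerate}
\end{lem}

\begin{proof}
	We treat the components in order, so that the state spaces of $\pa(\tau)$ have already been enlarged. Write $F_\tau=g\,\Psi$, where $g$ is a function on $\pa(\tau)$ and $\Psi$ is a product of vertex, line and arrow potentials. Extend the arrow potentials by $1$ when the parent has failed, and extend $g$ by $0$ when any parent has failed. Let $g_\delta$ be $g$ with its zeros replaced by a small $\delta>0$.

	Give each $u\in\tau$ one failure state $\bot_\xi$ for each $\xi\in X_{\pa(\tau)}$. On pairs involving a failure state, let the potential of a line be $1$ at $(\bot_\xi,\bot_\xi)$ and $0$ elsewhere. Let the potential of an arrow $a\to u$ at $(x_a,\bot_\xi)$ be $1$ if $\xi_a=x_a$ and $0$ otherwise. At one vertex of $\tau$, give $\bot_\xi$ the potential
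	\[
		\frac1{g_\delta(\xi)}-\sum_{x_\tau}\Psi(x_\tau,\xi),
	\]
	where the sum is over the original states. This is nonnegative for small $\delta$. At the other vertices, give $\bot_\xi$ the potential $1$.

	Since $\tau$ is connected, only one configuration with a failure in $\tau$ can have nonzero weight: all vertices are in the state $\bot_\xi$ with $\xi=x_{\pa(\tau)}$. The normalizing function is therefore $1/g_\delta>0$, and the kernel equals $g_\delta\Psi$ on the original states. It is a limit of pairwise kernels, as we can perturb the potentials to make them positive. Let $k_\tau$ be its limit as $\delta\to0$. Under $k_\tau$, either all of $\tau$ fails or none of it does, and all of it fails if a parent has failed. Both claims follow.
\end{proof}

\begin{prop}\label{blanket}
	Let $\Gamma$ describe $\Fam$. Let $y\in R$, $Z\subseteq R\sm y$ and $z\in Z\cup W$. Then $q(x_y|x_Z,x_W)$ is independent of $x_z$ for all $q\in\Fam$ if and only if $z\notin\bl_\Gamma(y|Z)$.
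\end{prop}

\begin{proof}
	Put $M=M(y\cup Z)$. For $q\in\mathcal F(\Gamma)$, the joint kernel on $\cl(y\cup Z)$ is a product of functions on complete subsets of $M$. Let $Y$ be the connected component of $y$ in $M$ after deleting $Z\cup W$. The factors which do not meet $Y$ cancel from $q(x_y|x_Z,x_W)$. The neighbours of $Y$ form exactly the blanket, and this proves the ``if'' part.

	Conversely, take a path of length $m$ from $z$ to $y$ in $M$ whose interior avoids $Z\cup W$. Use the state spaces $\{0,1\}$. Put on each edge of the path the function which is $2$ on equal arguments and $1$ on unequal ones, and allot each edge to some $M_\tau$ containing it. Let $F_\tau$ be a small constant times the product of the functions allotted to $\tau$. Apply Lemma~\ref{failure} with $S=y\cup Z$, and use uniform kernels outside $\cl(S)$. On values without failures, the marginal on $y\cup Z$ is proportional to $3^m+1$ if $x_y=x_z$, and to $3^m-1$ otherwise. So the odds of $x_y=0$ against $x_y=1$ change with $x_z$. This persists for a nearby member of $\mathcal F_2(\Gamma)$, and then for a member of $\Fam$ approximating it.
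\end{proof}

\section{The twin graph}\label{sec_twin}

If $\Gamma$ describes $\Fam$, then declaring some outputs hidden gives a graph which describes the corresponding marginals. We now construct the graph operation for fixing.

Let $v\in R$ and $P\subseteq R\sm v$. Put $A=\cl(P\cup v)$ and $M=M(P\cup v)$. Let $C$ be the connected component of $v$ in $M$ after deleting $P\cup W$, let $O=A\sm(C\cup P\cup W)$, and let $T$ be the set of vertices outside $A$.

Write $C'$ for the set of outputs in $C\sm v$. The hidden vertices in $C$ induce a subgraph of $M$, whose connected components we call \emph{clusters}. The set $\partial K$ of neighbours of a cluster $K$ in $M$ is contained in $C'\cup v\cup P\cup W$. Two visible vertices are \emph{linked} if they are adjacent in $M$ or lie in a common $\partial K$.

\begin{defn}\label{twin_def}
	The \emph{twin graph} $\fix_{v|P}\Gamma$ is built in four steps.
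	\begin{enumerate}
		\item\label{t1} Keep the subgraph of $\Gamma$ on $A$, replacing each $u\in C$ by a hidden copy $u^\circ$.
		\item\label{t2} Add $v$ as an input and the elements of $C'$ as outputs. Draw a line between linked elements of $C'$. Draw an arrow $u\to c$ whenever $u\in P\cup W\cup v$ is linked to $c\in C'$.
		\item\label{t3} Add each cluster $K$ as a single hidden vertex, with arrows from all elements of $\partial K$.
		\item\label{t4} Keep the subgraph on $T$ and the arrows from $A$ to $T$. An arrow from $C'\cup v$ now starts at the vertex added in step~\eqref{t2}, and an arrow from an element of a cluster $K$ now starts at $K$.
	\end{enumerate}
\end{defn}

No arrow points from a later step to an earlier one, so this is a chain graph. Its inputs are $W\cup v$ and its outputs are $R\sm v$. The three factors of~\eqref{twin_eq} correspond to step~\eqref{t1}, to steps~\eqref{t2} and~\eqref{t3} together, and to step~\eqref{t4}.

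\begin{ex}
	Let $\Gamma$ be $c\to v\leftarrow d\to a$, with all four vertices outputs, and fix $v$ given $a$. The twin graph consists of $c^\circ\to v^\circ\leftarrow d^\circ\to a$, a line between $c$ and $d$, and the arrows $v\to c$, $v\to d$ and $a\to d$.
\end{ex}

The two copies of $C$ in~\eqref{twin_eq} are computed from the same kernels, while the twin graph treats them as unrelated. This could conceivably hide cancellations in later fixings. The main point of the next theorem is that it does not.

\begin{thm}\label{twin}
	If $\Gamma$ describes $\Fam$, then $\Gamma':=\fix_{v|P}\Gamma$ describes $\{\fix_{v|P}q:q\in\Fam\}$.
\end{thm}

\begin{proof}
	By the remarks before Definition~\ref{describes}, it suffices to prove
	\begin{equation}\label{two_incl}
		\fix_{v|P}\mathcal F(\Gamma)\subseteq\mathcal F(\Gamma')
		\qquad\text{and}\qquad
		\mathcal F_2(\Gamma')\subseteq\overline{\fix_{v|P}\mathcal F_2(\Gamma)}.
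	\end{equation}

	\emph{The first inclusion.} Given factorizing kernels for $\Gamma$, let $j$ be their product over $A$ and $r$ their product over $T$. Since $j$ factorizes over complete subsets of $M$, it displays the independence of $O$ and $C$ given $P$ and the input. By Lemma~\ref{twin_id}, the fixing is a marginal of~\eqref{twin_eq}. Its first factor is produced by the original kernels on the graph of step~\eqref{t1}.

	The second factor is proportional to the product of those factors of $j$ which meet $C\sm v$. For a cluster $K$, let $\Phi_K$ be the product of the factors meeting $K$. This is a function on $K\cup\partial K$, and no factor meets two clusters. Give the new vertex $K$ the state space $\prod_{u\in K}X_u$ and the kernel $\Phi_K/\sum_{x_K}\Phi_K$. What remains is the product of the functions $\sum_{x_K}\Phi_K$ and of the factors meeting no cluster. Each of these depends on a set of pairwise linked vertices. Normalizing over $C'$ therefore gives factorizing kernels for the components of step~\eqref{t2}.

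	Finally, the kernels making up $r$ remain factorizing when the elements of each cluster are merged.

	\smallskip
	\emph{The second inclusion.} Let $q'\in\mathcal F_2(\Gamma')$, with state spaces $X'_u$. Write $a$ for the product of its kernels in step~\eqref{t1}, $b$ for the product in steps~\eqref{t2} and~\eqref{t3}, and $r$ for the product in step~\eqref{t4}. Let $\beta$ be the product of the potentials in step~\eqref{t2} and the kernels in step~\eqref{t3}. Then $b$ is obtained by normalizing $\beta$ over $C'$ and the clusters.

	We build a model on $\Gamma$ which follows $a$ with high probability, and follows $b$ on a rare event that can be recognized from the value of $v$. Vertices outside $C$ keep their state spaces. For $u\in C$, put
	\[
		X_u:=X'_{u^\circ}\sqcup Y_u,\qquad
		Y_u:=\begin{cases}X'_u&\text{if $u$ is visible,}\\ X'_{\partial K}\times X'_K&\text{if $u$ lies in the cluster $K$.}\end{cases}
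	\]
	We call the states in $Y_u$ \emph{rare}.

	The kernel $a$ is a product of potentials and reciprocal normalizing functions. Extend each of them by the value $\eps$ whenever one of its arguments is rare. On each edge of $M$ inside $C$, add a factor which is $0$ if exactly one endpoint is rare, and $1$ otherwise. Add also the following factors. Each takes the stated value if all its arguments in $C$ are rare, and is $1$ otherwise.
	\begin{itemize}[leftmargin=.7cm]
		\item On an edge of $M$ inside a cluster: the indicator that the two states agree.
		\item On an edge of $M$ from $u\in K$ to $z\in\partial K$: the indicator that the $z$-coordinate of the state of $u$ equals $x_z$.
		\item On the vertices of $C'$, and on those edges of step~\eqref{t2} which are edges of $M$: their potentials in $\beta$.
		\item At one vertex of each cluster $K$: the kernel of $K$, times the potentials of the remaining edges of step~\eqref{t2} inside $\partial K$, all evaluated on the state of that vertex. Each such edge is used for just one cluster.
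	\end{itemize}
	Allot each added factor to a component $\tau\subseteq A$ whose graph $M_\tau$ contains its vertex or edge. Let $F_\tau$ be $1-\sqrt\eps$ times the product of all extended and added factors belonging to $\tau$. Without rare arguments, $F_\tau$ is $1-\sqrt\eps$ times the kernel of $\tau$ in $a$. With a rare argument, it is $O(\eps)$. So $\sum_{x_\tau}F_\tau\le1$ for small $\eps$, and Lemma~\ref{failure} with $S=P\cup v$ gives a joint kernel $j_\eps$ on $A$.

	On $T$ we use the potentials of $r$. The potential of an arrow $K\to t$ is placed on one arrow $u\to t$ with $u\in K$, where it reads the $X'_K$-coordinate of a rare state of $u$. All unspecified values of potentials are $1$. Let $q_\eps$ be the resulting kernel with outputs $R$. It is an entrywise limit of members of $\mathcal F_2(\Gamma)$.

	Now take visible values in the sets $X'_u$. In particular, $x_v$ is rare. There is no failure in $P\cup v$, and hence none in $A$. Since $C$ is connected in $M$, all its vertices are rare. The indicators force all vertices of a cluster $K$ to have a common state $(x_{\partial K},x_K)$. On such configurations, the extended factors which meet $C$ equal $\eps$, so that
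	\[
		j_\eps=\mathrm{const}\cdot a_0(x_O,x_P)\,\beta,
	\]
	where $a_0$ is the product of the factors of $a$ which do not meet $C$. The other factors of $a$ do not involve $O$. Therefore the conditional of $j_\eps$ given $(x_P,x_v)$ is exactly $a(x_O|x_P)\,b$. On these configurations the kernel on $T$ is $r$. Hence
	\[
		\fix_{v|P}q_\eps=j_\eps(x_P)\sum_{\text{hidden}}a(x_O|x_P)\,b\,r
	\]
	at the values under consideration. Fixing is continuous at $q_\eps$ for these values, because $q_\eps(x_P,x_v)>0$.

	As $\eps\to0$, the kernel $j_\eps$ converges to $a$ on configurations without rare or failure states, and these carry all the mass in the limit. Thus $j_\eps(x_P)\to a(x_P)$, and the right-hand side converges to $q'$. This proves~\eqref{two_incl}.
\end{proof}

Duplicating $C$ at every step might be expected to cause exponential growth. Merging the clusters prevents this.

\begin{lem}\label{size}
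	If $G$ has $n$ vertices, then every graph obtained from $\Gamma_G$ by hiding outputs and forming twin graphs has $O(n^3)$ vertices.
\end{lem}

\begin{proof}
	Every component has at most $n$ vertices, since new components are singletons or subsets of $C'$. Consider one twin graph construction. From any element of a cluster $K$, we can reach $P\cup v$ along lines and forward arrows. The last vertex before the first output on this path lies in $K$. It either belongs to a component containing an output, or is a parent of such a component.

	There are at most $n$ components containing an output. Each has at most $n-1$ hidden vertices, and its hidden parents are pairwise adjacent in $M$ whenever it lies in $A$. So there are at most $n^2$ clusters, and the construction adds at most $n^2+n$ vertices. Since each fixing removes an output, there are at most $n$ fixings.
\end{proof}

\begin{rem}
	Together with Proposition~\ref{blanket}, these results decide in polynomial time whether a conditional independence between two variables holds throughout $\Lat(G)$ after a given sequence of marginalizations and fixings. The sequence need not be permitted by any graph.
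\end{rem}

\section{Inclusion and equivalence}\label{sec_main}

Let $G$ and $H$ be mixed graphs on $V$. From now on, routes, districts, sinks, the sets $S^+$ and the order $<$ all refer to $H$.

We can follow any route on the level of graphs. Start with $\Gamma_G$. To pass from $D_i$ to $A_i$, hide $D_i\sm A_i$. To pass from $A_i$ to $D_{i+1}$, form twin graphs for the fixings listed after Definition~\ref{route}. Write $\Gamma_i$ for the graph reached at $A_i$. By Example~\ref{start} and Theorem~\ref{twin}, it describes the family of kernels $q_{A_i}$ for $p\in\Lat(G)$. Here we omit from the inputs the discarded variables, on which these kernels do not depend.

For $y\in R\subseteq V$, let $B_y(R):=D^+$, where $D$ is the district of $y$ in $R$. This set is monotone in $R$.

\begin{defn}
	Let $z\le y$ in $V$. The \emph{standard route} for $(z,y)$ is defined by letting $A_i$ be the smallest ancestral subset of $D_i$ containing $z$ and $y$, and letting $D_{i+1}$ be the district of $y$ in $A_i$. It ends at the first $A_i$ for which $z\notin D_{i+1}$ or $D_{i+1}=D_i$.
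\end{defn}

\begin{thm}\label{main}
	The following are equivalent:
	\begin{enumerate}
		\item\label{ma} $\Nest(G)\subseteq\Nest(H)$ for all finite state spaces.
		\item\label{mb} For all $z\le y$, and at every stage of the standard route for $(z,y)$,
			\begin{equation}\label{test}
				\bl_{\Gamma_i}(y\,|\,A_i\sm y)\subseteq B_y(A_i).
			\end{equation}
	\end{enumerate}
	Condition~\eqref{mb} can be checked in time polynomial in $|V|$. The graphs $G$ and $H$ are nested Markov equivalent if and only if it holds for both $(G,H)$ and $(H,G)$.
\end{thm}

The proof adds the vertices of $H$ one at a time, and we isolate the induction step. Let $y$ be the last vertex of $H$. Let $\mathcal P$ be a family of positive distributions on $V$ which is described by some chain graph. For a route with $y\in A_k$, and a set $R$ on it, write $\kappa_R$ for the conditional of $y$ given $R\sm y$ in $q_R$. We say that the route \emph{passes} if $\kappa_{A_k}$ depends only on $B_y(A_k)$ for all $p\in\mathcal P$.

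\begin{prop}\label{pairs}
	Suppose that all marginals of $\mathcal P$ on $V\sm y$ are nested for the subgraph of $H$ on $V\sm y$. If all initial segments of the standard routes for the pairs $(z,y)$ pass, then every member of $\mathcal P$ lies in $\Nest(H)$.
\end{prop}

\begin{proof}
	For each $p\in\mathcal P$, choose a signed model $Q$ for its marginal on $V\sm y$. Deleting $y$ from a route gives a route on $V\sm y$. Since $y$ is last, Theorem~\ref{signed} gives $q_R=Q[R\sm y]\,\kappa_R$ if $y\in R$, and $q_R=Q[R]$ otherwise. By the same theorem, it is enough to show that every route with $y\in A_k$ passes.

	A district step leaves $\kappa$ unchanged. We split each ancestral step into deletions of single sinks, so that every intermediate set is itself the end of a route. Deleting a sink $w\ne y$ from $R$ has the effect
	\begin{equation}\label{average}
		\kappa_{R\sm w}=\sum_{x_w}t_{R,w}\,\kappa_R,\qquad t_{R,w}:=\frac{Q[E]}{Q[E\sm w]},
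	\end{equation}
	where $E$ is the district of $w$ in $R\sm y$. The function $t_{R,w}$ is the conditional of $w$ given $R\sm\{y,w\}$ in $q_R$. Note that a sink of $R$ outside the district of $y$ does not lie in $B_y(R)$.

	Suppose that some route fails. Choose one for which $(k,|A_0|,|D_1|,\dots,|A_k|)$ is lexicographically minimal. We show in three steps that it is an initial segment of a standard route.

	\smallskip
	\emph{Step 1: each $D_{i+1}$ is the district $D$ of $y$ in $A_i$.} Otherwise intersect all sets after $A_i$ with $D$. This gives a route, whose conditionals we denote by $\kappa'$. By minimality it passes, also when stopped at any intermediate set. We claim that $\kappa_R=\kappa'_{R\cap D}$ for all $R$ from $D_{i+1}$ onward. District steps preserve this equation. So does deleting a sink $w\in D$, because $t_{R,w}=t_{R\cap D,w}$. A sink $w\notin D$ lies outside $B_y(R)=B_y(R\cap D)$. Hence $\kappa'_{R\cap D}$ does not depend on $x_w$, and~\eqref{average} leaves it unchanged. This proves the claim. It follows that the original route passes, a contradiction.

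	\smallskip
	\emph{Step 2: every sink of every $A_i$ lies in $A_k$.} Suppose that a sink $w$ of $A_i$ does not. Delete it from $A_i$ and all later sets. This gives a smaller route with the same last set, whose conditionals we again denote by $\kappa'$. As long as $w\in R$, we have
	\[
		\kappa'_{R\sm w}=\sum_{x_w}t_{R,w}\,\kappa_R.
	\]
	Indeed, marginalizations commute, and a district step which retains $w$ does not change $t_{R,w}$. If the original route loses $w$ in an ancestral step, then $\kappa$ and $\kappa'$ agree from there on. If it loses $w$ in a district step from $A_j$, then $j<k$ and $w\notin B_y(A_j)$. By the minimality of $k$, the function $\kappa_{A_j}$ does not depend on $x_w$, and again $\kappa$ and $\kappa'$ agree from there on. So the smaller route fails too, a contradiction.

	\smallskip
	\emph{Step 3: $A:=A_k$ has at most one sink other than $y$.} By Theorem~\ref{twin}, some chain graph describes the family of kernels $q_A$. We use Proposition~\ref{blanket} to translate between its separations and independence in this family. For every sink $w\ne y$, the route ending at $A\sm w$ passes by minimality.

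	Suppose that such a $w$ lies in the district of $y$, and let $u\notin B_y(A)$ be a visible vertex. Put $Z=A\sm\{y,w,u\}$. Neither $\kappa_{A\sm w}$ nor $t_{A,w}$ depends on $x_u$. Thus $u\perp y\mid Z$ and $u\perp w\mid Z$, and Lemma~\ref{composition} gives $u\perp y\mid Z\cup w$. Since $u$ was arbitrary, the route passes, a contradiction.

	Suppose next that there are two sinks $w_1,w_2$ outside the district of $y$, and put $Z=A\sm\{y,w_1,w_2\}$. Since the routes ending at $A\sm w_2$ and $A\sm w_1$ pass, we have $y\perp w_1\mid Z$ and $y\perp w_2\mid Z$. By Lemma~\ref{composition}, $\kappa_A$ does not depend on $x_{w_1}$. So $\kappa_A=\kappa_{A\sm w_1}$, and again the route passes.

	\smallskip
	Let $z$ be the sink of $A_k$ other than $y$, or $z=y$ if there is none. By Steps~2 and~3, all sinks of each $A_i$ lie in $\{z,y\}$. So $A_i$ is the smallest ancestral subset of $D_i$ containing $z$ and $y$. If $D_{i+1}=D_i$ for some $i<k$, then all later sets and kernels repeat, contrary to the minimality of $k$. With Step~1, this shows that the route is an initial segment of the standard route for $(z,y)$. It therefore passes by assumption, which is the final contradiction.
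\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
	Assume~\eqref{ma}. By Theorem~\ref{signed}, every $p\in\Lat(G)$ has a signed model $Q$ for $H$. On a standard route, $y$ is a sink of $A_i$. Its conditional given $A_i\sm y$ is therefore $Q[D]/Q[D\sm y]$, where $D$ is its district in $A_i$. This depends only on $B_y(A_i)$, and Proposition~\ref{blanket} gives~\eqref{test}.

	Assume~\eqref{mb}. We show by induction on $y$ that the marginals of $\Lat(G)$ on $V_{\le y}$ are nested for the subgraph of $H$ on $V_{\le y}$. These marginals are described by $\Gamma_G$ with the later vertices hidden. Since $A_0\subseteq V_{\le y}$, the standard route for $(z,y)$ in this subgraph is an initial segment of the one in $H$, apart from the set $D_0$, and has the same kernels. Its initial segments pass by~\eqref{test} and Proposition~\ref{blanket}. So Proposition~\ref{pairs} supplies the induction step. Thus every member of $\Lat(G)$ lies in $\Nest(H)$, and Corollary~\ref{transfer} gives~\eqref{ma}.

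	Finally, let $n=|V|$. There are $O(n^2)$ standard routes, each with at most $n$ stages and at most $n$ fixings. By Lemma~\ref{size}, all graphs involved have $O(n^3)$ vertices. Computing a twin graph or a blanket requires only moralization and reachability.
\end{proof}

\begin{ex}
	Let $H$ be the graph of Example~\ref{verma_ex}. The only instance of~\eqref{test} which is not automatic comes from the pair $(4,4)$. It asks us to fix $1$, to fix $3$ given $2$, to hide $2$, and to check that $1$ is not in the blanket of $4$.

	Let $G$ arise from $H$ by replacing $1\to2$ with $1\leftrightarrow2$. The first fixing produces a cluster $K$ with $1\to K\to2$. In the second fixing we have $C=\{3\}$. The blanket of $4$ is then $\{3\}$, so that $\Nest(G)\subseteq\Nest(H)$.

	Let $G$ instead be $1\to3\to4$ with arrows from all three vertices to $2$. In the second fixing we now have $C=\{3,4\}$, and $1$ is linked to $4$ because both are parents of $2$. The twin graph contains $1\to4$, and the inclusion fails.
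\end{ex}

Two questions remain. When~\eqref{test} fails, our proof finds a violating distribution on state spaces which can be large.

\begin{prob}
	Does $\Nest(G)\subseteq\Nest(H)$ for binary state spaces imply the same for all finite state spaces?
\end{prob}

Also, our criterion compares two given graphs, while a search over models would benefit from a way to move within an equivalence class.

\begin{prob}
	Are any two nested Markov equivalent graphs joined by a sequence of equivalent graphs in which each step changes the edges between a single pair of vertices?
\end{prob}

\end{document}
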